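\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mtheorem}{Metatheorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ccS}{\overline{\mathcal{S}}}
\newcommand{\ccT}{\overline{\mathcal{T}}}
\newcommand{\cTp}{\mathcal{T}^\perp}
\newcommand{\KP}{\mathcal{C}_{KP}}
\newcommand{\CL}{\mathfrak{C}(0)}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\PsTan}{\Psi\mbox{-}\mathrm{Tan}}
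\newcommand{\udim}{\overline{\dim}_M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sing}{sing}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Badger-Lewis theorem]{Singular parts of Reifenberg type sets: a short proof of the Badger-Lewis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Badger and Lewis that the singular part of the support of an $(n-1)$-asymptotically optimally doubling measure in $\RR^n$ ($n\geq 4$) is closed and has upper Minkowski dimension at most $n-4$, and of the general structure theorem behind it. Regular points are characterized by a strict inequality on one compact interval of scales. The decomposition is read off from this characterization, with no estimates on approximation numbers and no detectability hypothesis.
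\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note, we consider sets $A\subseteq\RR^n$ whose blow-ups belong to a class $\cS$ of model sets, and we regard the models in a second class $\cT$ as regular. Badger and Lewis \cite{BL} found conditions on $\cS$ and $\cT$ under which the following picture is correct.

\begin{mtheorem}\
\begin{itemize}
\item $A$ splits into a relatively open set $G$, along which every blow-up is regular, and a relatively closed set $S$, along which no blow-up is regular.
\item On small scales, $S$ stays close to the singular parts of the models. When $A$ is closed, covering bounds for those singular parts control the Minkowski dimension of $S$.
\end{itemize}
\end{mtheorem}

\begin{example}[$\cS=$ supports of $(n-1)$-uniform measures]\label{ex:KP}
A nonzero Radon measure $\nu$ is \emph{$m$-uniform} if there is $c>0$ such that $\nu(B(z,s))=cs^m$ whenever $z\in\spt\nu$ and $s>0$. A Radon measure $\mu$ is \emph{$m$-asymptotically optimally doubling} if
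\begin{equation}\label{e:aod}
\frac{\mu(B(y,\tau r))}{\mu(B(y,r))}\longrightarrow\tau^m\quad\text{as }r\downarrow0,
\end{equation}
uniformly for $\tau\in[1/2,1]$ and for $y$ in any compact subset of $\spt\mu$. Blow-ups of such measures are uniform (Kenig and Toro \cite{KT}), and in codimension one uniform measures live on hyperplanes or light cones (Kowalski and Preiss \cite{KP}). The result featured in \cite{BL} is the Metatheorem for $A=\spt\mu$ and $m=n-1$, with the bound $\udim S\leq n-4$.
\end{example}

\begin{example}[general $\cS$: detectability]
The proof in \cite{BL}, whose framework is also used in \cite{BET}, is built on approximation numbers that obey only quasitriangle inequalities. It first shows that the cone of tangent sets is connected. It then iterates an improvement estimate, modeled on \cite{Badger}, under a hypothesis called detectability. A further blow-up argument controls $A$ along $S$. For light cones, detectability is supplied by Lewis \cite{Lewis}.
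\end{example}

\begin{example}[$\cS=$ supports of uniform measures: stopping scales]\label{ex:stop}
The idea of blowing up at the scale where flatness first fails is due to Preiss \cite{Preiss}. Preiss, Tolsa, and Toro \cite{PTT} proved that flatness is an open condition for Ahlfors regular asymptotically optimally doubling measures. The principle that a measure which is flat on sufficiently many larger scales is flat on the current one appears there, in Tolsa \cite{Tolsa}, and in Nimer \cite[Theorem 4.2]{Nimer16}. Nimer \cite{Nimer15,Nimer18} showed that singular points persist under blow-up, by comparing two sequences of scales and making a diagonal construction, and deduced Hausdorff dimension bounds in every codimension.
\end{example}

Our aim is to derive the whole Metatheorem from one brief stopping argument, Lemma \ref{l:window}. That lemma is a version for sets of the principle in Example \ref{ex:stop}, and we claim no credit for the principle. The simplification lies in using it to \emph{characterize} $G$. We measure regularity by a continuous function on a compact space of sets, and show that a point is regular exactly when this function lies below a fixed threshold on some small interval of scales $[r,Lr]$. This condition is visibly open. Its negation is closed and invariant under dilations, so it is inherited by blow-ups with moving centers and by their tangents. Connectedness, openness, and persistence of singularities therefore need no separate arguments. The only hypothesis concerns the models at infinity, and for light cones it amounts to the observation that $C-a/t\to C$ as $t\to\infty$.

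We fix notation in \S\ref{s:conv}, prove the decomposition in \S\ref{s:decomp}, and carry out the usual covering argument in \S\ref{s:dim}. Theorem \ref{t:main} in \S\ref{s:app} is the full statement of \cite[Theorem 9.1]{BL}. Besides textbook compactness facts, its proof quotes only the Kowalski-Preiss classification, which is also an input in \cite{BL}.

\begin{remark}
Two subsections are not needed for Theorem \ref{t:main}. In \S\ref{s:dict}, we translate our statements into the language of \cite{BL} and recover Theorems 6.1, 6.2, and 7.14 and Corollary 6.5 of that paper. In \S\ref{s:extra}, we strengthen the conclusion of Theorem \ref{t:main}. We do not treat the perturbative variant \cite[Theorem 6.6]{BL}. Statement numbers refer to the September 2014 version of \cite{BL}, and none of its results is used.
\end{remark}

\section{Convergence of closed sets and pseudotangent sets}\label{s:conv}

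Balls $B(x,r)$ are closed, and $\cG(n,k)$ is the set of $k$-dimensional linear subspaces of $\RR^n$. We equip the collection $\CL$ of closed sets containing the origin with the metric
$$d(X,Y)=\sup_{z\in\RR^n}e^{-|z|}\,\bigl|\dist(z,X)-\dist(z,Y)\bigr|.$$
It is standard that $\CL$ is compact, and that $X_i\to X$ if and only if $\dist(\cdot,X_i)\to\dist(\cdot,X)$ locally uniformly; this is Attouch-Wets convergence (see \cite[Chapter 4]{RW}). In particular, $X$ is then the set of limits of sequences $z_i\in X_i$. Since $\dist(w,(X-z)/t)=\dist(z+tw,X)/t$,
\begin{equation}\label{e:cont}
X_i\to X,\quad X_i\ni z_i\to z,\quad t_i\to t>0\quad\Longrightarrow\quad \frac{X_i-z_i}{t_i}\to\frac{X-z}{t}.
\end{equation}
For $y\in A\subseteq\RR^n$ and $r>0$, put $A_{y,r}=(\cl A-y)/r$. This set depends continuously on $(y,r)$, and $A_{y,r}/t=A_{y,tr}$.

\begin{definition}[blow-ups]
Let $x\in E\subseteq A$. A \emph{blow-up of $A$ along $E$} (at $x$) is a limit of sets $A_{y_i,r_i}$ with $y_i\in E$, $y_i\to x$, and $r_i\to0$. For $E=\{x\}$ these limits form the class $\Tan(\cl A,x)$ of \emph{tangent sets}. For $E=A$ they form the class $\PsTan(\cl A,x)$ of \emph{pseudotangent sets}.
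\end{definition}

Allowing centers $y_i\in\cl A$, as in \cite{BL}, gives the same pseudotangent sets, because moving $y_i$ by $o(r_i)$ does not affect the limit.

\begin{definition}[singular parts]
A \emph{local approximation class} is a nonempty, dilation invariant subset of $\CL$. Given two such classes $\cS$ and $\cT$, and given $X\in\CL$, put
$$\cTp=\{Y\in\CL:\Tan(Y,0)\cap\ccT=\emptyset\},\qquad \Sing X=\{z\in X:X-z\in\cTp\},$$
and $\sing_\cT\cS=\{\Sing X:X\in\cS\cap\cTp\}$.
\end{definition}

\begin{definition}[unilateral approximation]
For a dilation invariant family $\cR$ of sets containing $0$ and for $x\in E\subseteq\RR^n$, put
$$\beta^\cR_E(x,r)=\inf_{Z\in\cR}\ \sup_{y\in E\cap B(x,r)}\frac{\dist(y,x+Z)}{r}.$$
We call $E$ \emph{locally unilaterally well approximated by $\cR$} if $\beta^\cR_E(x,r)\to0$ as $r\downarrow0$, uniformly on compact subsets of $E$.
\end{definition}

\section{Decompositions of Reifenberg type sets}\label{s:decomp}

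Throughout this section, $\cS$ and $\cT$ are local approximation classes and $f(X)=d(X,\cT)$. Thus $f$ is continuous on $\CL$ and vanishes exactly on $\ccT$.

\begin{definition}[gap at infinity]
We say that \emph{$\cT$ has a gap in $\cS$} if there is $\phi>0$ such that
\begin{equation}\label{e:gap}
X\in\cS\ \text{ and }\ f(X/t)\leq\phi\text{ for all }t\geq1\quad\Longrightarrow\quad X\in\ccT.
\end{equation}
\end{definition}

\begin{theorem}[open/closed decomposition]\label{t:decomp}
Suppose that $\cT$ has a gap in $\cS$, that $A\subseteq\RR^n$, and that $\PsTan(\cl A,x)\subseteq\cS$ for all $x\in A$. Put
$$G=\{x\in A:\PsTan(\cl A,x)\subseteq\ccT\}\quad\text{and}\quad S=A\setminus G.$$
\begin{enumerate}[(i)]
\item $G$ is relatively open in $A$.
\item Every blow-up of $A$ along $S$ lies in $\cS\cap\cTp$. In particular, $\Tan(\cl A,x)\subseteq\cS\cap\cTp$ for all $x\in S$.
\item $S$ is locally unilaterally well approximated by $\sing_\cT\cS$.
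\end{enumerate}
\end{theorem}

The proof rests on the following lemma about the continuous function $F(y,r)=f(A_{y,r})$ on $A\times(0,\infty)$.

\begin{lemma}[one interval of scales suffices]\label{l:window}
Under the hypotheses of Theorem \ref{t:decomp}, for each $x\in A$ there is $L>1$ such that, for all $y\in A$ with $|y-x|<1/L$ and all $0<r<1/L$,
$$F(y,\cdot)<\phi\text{ on }[r,Lr]\quad\Longrightarrow\quad F(y,\cdot)<\phi\text{ on }(0,Lr].$$
\end{lemma}

\begin{proof}
Suppose that each integer $L\geq2$ admits a counterexample $(y_L,r_L)$. Let $s_L$ be the largest scale below $r_L$ with $F(y_L,s_L)\geq\phi$. Then $F(y_L,ts_L)\leq\phi$ for $1\leq t\leq L$, with equality at $t=1$. A subsequential limit $X$ of $A_{y_L,s_L}$ is a pseudotangent set at $x$, so $X\in\cS$. It satisfies $f(X/t)\leq\phi$ for all $t\geq1$ and $f(X)=\phi>0$, contrary to \eqref{e:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decomp}]
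Fix $x\in A$, take $L$ from Lemma \ref{l:window}, and set
$$U=\{y\in A:|y-x|<1/L\},\qquad U_r=\{y\in U:F(y,\cdot)<\phi\text{ on }[r,Lr]\}.$$
Each $U_r$ is relatively open in $A$, since $F$ is continuous and $[r,Lr]$ is compact. We claim that
\begin{equation}\label{e:char}
G\cap U=\bigcup_{0<r<1/L}U_r.
\end{equation}
If $y\in G\cap U$, then $F(y,r)\to0$ as $r\downarrow0$ by compactness of $\CL$, so $y\in U_r$ for small $r$. Conversely, let $y\in U_r$ with $r<1/L$, and let $X=\lim A_{y_i,r_i}$ be a pseudotangent set at $y$. For fixed $t$ and large $i$, we have $y_i\in U_r$ and $tr_i\leq Lr$, so $F(y_i,tr_i)<\phi$ by the lemma. Hence $f(X/t)\leq\phi$ for all $t$, and $X\in\ccT$ by \eqref{e:gap}. This proves \eqref{e:char}, and with it (i).

For (ii), let $x\in S$ and $X=\lim A_{y_i,r_i}$, where $y_i\in S$, $y_i\to x$, and $r_i\to0$. Then $X\in\cS$. Given $s>0$, \eqref{e:char} shows that $y_i\in U\setminus U_{sr_i}$ for large $i$. That is, $F(y_i,t_ir_i)\geq\phi$ for some $t_i\in[s,Ls]$. In the limit,
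\begin{equation}\label{e:sing}
\max_{s\leq t\leq Ls}f(X/t)\geq\phi\quad\text{for all }s>0.
\end{equation}
The sets satisfying \eqref{e:sing} form a closed, dilation invariant subset of $\CL$ that is disjoint from $\ccT$. This subset contains $X$, hence also $\Tan(X,0)$. Thus $X\in\cTp$.

If (iii) fails, there are $\varepsilon>0$, points $y_i\to x$ in $S$, and scales $r_i\to0$ such that $\beta_S^{\sing_\cT\cS}(y_i,r_i)>\varepsilon$. We may assume that $A_{y_i,r_i}\to X$. By (ii), $r_i\Sing X=\Sing(r_iX)$ belongs to $\sing_\cT\cS$. So there are $w_i\in S\cap B(y_i,r_i)$ for which $z_i=(w_i-y_i)/r_i$ satisfies $\dist(z_i,\Sing X)>\varepsilon$. We may assume that $z_i\to z$. By \eqref{e:cont}, $X-z=\lim A_{w_i,r_i}$ is a blow-up along $S$. Then $z\in\Sing X$ by (ii), which is a contradiction.
\end{proof}

\begin{remark}[connectedness]
Suppose that $\cT$ has a gap in $\cS$, and assume only that $\Tan(\cl A,x)\subseteq\cS$ at one point $x$. Run the arguments for Lemma \ref{l:window}, \eqref{e:char}, and \eqref{e:sing} with every center equal to $x$. They show that $\Tan(\cl A,x)$ is contained either in $\ccT$ or in $\cTp$. By Lemma \ref{l:dict}(ii) below, this recovers \cite[Theorem 5.3]{BL}.
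\end{remark}

\subsection{Comparison with approximability and detectability}\label{s:dict}

For sets $X,Y$ containing $0$, closed or not, and for $x\in A$, put
$$D_R(X,Y)=\max\Bigl\{\sup_{X\cap B(0,R)}\dist(\cdot,Y),\ \sup_{Y\cap B(0,R)}\dist(\cdot,X)\Bigr\},\qquad
\Theta_A^\cS(x,r)=\inf_{Y\in\cS}\frac{D_r(A-x,Y)}{r}.$$
The hypotheses of \cite{BL} are phrased as follows.
\begin{itemize}
\item $A$ is \emph{locally well approximated along $E\subseteq A$ by $\cS$} if $\Theta^\cS_A(x,r)\to0$ as $r\downarrow0$, uniformly on compact subsets of $E$. The words ``along $E$'' are omitted when $E=A$.
\item $\cT$ is \emph{separated at infinity in $\cS$} if there is $\phi_0>0$ with $\limsup_{r\to\infty}\Theta_X^\cT(0,r)\geq\phi_0$ for all $X\in\cS\setminus\ccT$.
\item \emph{$\cT$ points are detectable in $\cS$} if there are $\phi_0>0$ and $\Phi:(0,1)\to(0,\infty)$ with $\liminf_{s\downarrow0}\Phi(s)=0$ such that $X\in\cS$ and $\Theta_X^\cT(0,r)<\phi_0$ imply $\Theta_X^\cT(0,sr)<\Phi(s)$ for all $s\in(0,1)$.
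\end{itemize}

\begin{lemma}\label{l:dict}\
\begin{enumerate}[(i)]
\item $A$ is locally well approximated along $E$ by $\cS$ if and only if all blow-ups of $A$ along $E$ lie in $\ccS$.
\item If $\cT$ is separated at infinity in $\cS$, then $\cT$ has a gap in $\cS$.
\item If $\cT$ points are detectable in $\cS$, then $\cT$ has a gap in $\ccS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e^{-1}D_1(X,Y)\leq d(\cl X,\cl Y)\leq D_R(X,Y)+2/R$. For the first inequality, test the definition of $d$ on $(X\cup Y)\cap B(0,1)$. For the second, if $|z|<R/2$, then $\dist(z,X)$ and $\dist(z,Y)$ can be computed using only points of $B(0,R)$, so they differ by at most $D_R(X,Y)$. If $|z|\geq R/2$, they differ by at most $|z|$, and $|z|e^{-|z|}\leq1/|z|\leq2/R$. After rescaling, we obtain for every local approximation class
\begin{equation}\label{e:compare}
e^{-1}\Theta_A^\cS(x,r)\leq d(A_{x,r},\cS)\leq R\,\Theta_A^\cS(x,Rr)+2/R\qquad(x\in A,\ r,R>0).
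\end{equation}
Thus $\Theta^\cS_A(x,r)$ tends to zero uniformly on a set if and only if $d(A_{x,r},\cS)$ does. Now (i) follows, because $\CL$ is compact and a convergent sequence in $E$ together with its limit is compact.

For (ii) and (iii), take $\phi=\phi_0/3$ and suppose that $f(X/t)\leq\phi$ for all $t\geq1$. In case (ii), $X\in\cS$ and $\Theta_X^\cT(0,t)\leq e\phi_0/3<\phi_0$ for all $t\geq1$, so $X\in\ccT$. In case (iii), write $X=\lim X_j$ with $X_j\in\cS$, and fix $R\geq1$ and $s\in(0,1)$. For large $j$, \eqref{e:compare} gives $\Theta^\cT_{X_j}(0,R/s)<\phi_0$. Detectability and \eqref{e:compare} then give $f(X_j)\leq R\Phi(s)+2/R$. Let $j\to\infty$, then $\Phi(s)\to0$, then $R\to\infty$, to get $f(X)=0$.
\end{proof}

\begin{corollary}\label{c:BL}
Let $A$ be locally well approximated by $\cS$. Assume that $\cT$ points are detectable in $\cS$, or that $\cT$ is separated at infinity in $\ccS$. Then the conclusions of Theorem \ref{t:decomp} hold with $\ccS$ in place of $\cS$. Moreover, $G$ is locally well approximated by $\cT$, and $A$ is locally well approximated along $S$ by $\ccS\cap\cTp$.
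\end{corollary}

\begin{proof}
Combine Theorem \ref{t:decomp} with Lemma \ref{l:dict}. Since $G$ is relatively open, $G$ and $A$ have the same blow-ups along $G$.
\end{proof}

If $\ccS$ is translation invariant, as \cite[Theorem 7.14]{BL} assumes, then Theorem \ref{t:decomp} applies to each $X\in\ccS$. It shows that $\Sing X=\{z\in X:\Tan(X,z)\subseteq\ccS\cap\cTp\}$. So our class $\sing_\cT\ccS$ is the one used there.

\section{Dimension bounds for Mattila-Vuorinen type sets}\label{s:dim}

We write $\udim E$ for the supremum of the upper Minkowski dimensions of the bounded subsets of $E$. The next result is \cite[Theorem 8.6 and Corollary 8.9]{BL}. Its proof is the covering argument used there, which goes back to Mattila and Vuorinen \cite{MV}.

\begin{theorem}[dimension bound]\label{t:dim}
Let $\alpha\geq0$, $C\geq1$, and $s_0>0$. Let $\cR$ be a dilation invariant family of sets containing $0$ such that $Z\cap B(0,1)$ can be covered by at most $Cs^{-\alpha}$ balls of radius $s$ whenever $Z\in\cR$ and $0<s\leq s_0$. If $0<\varepsilon\leq\min\{s_0,1/64\}$ and $\beta^\cR_E(x,r)\leq\varepsilon$ for all $x\in E$ and $0<r\leq r_0$, then
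$$\udim E\leq\alpha+\frac{2\log(8^\alpha C)}{\log(1/\varepsilon)}.$$
If $E$ is closed and locally unilaterally well approximated by $\cR$, then $\udim E\leq\alpha$.
\end{theorem}

\begin{proof}
Put $N=C\varepsilon^{-\alpha}$, and let $x\in E$ and $r\leq r_0$. For some $Z\in\cR$, the set $E\cap B(x,r)$ lies within $2\varepsilon r$ of $(x+Z)\cap B(x,2r)$. The latter set is covered by at most $N$ balls of radius $2\varepsilon r$. Hence $E\cap B(x,r)$ is covered by at most $N$ balls of radius $4\varepsilon r$, and so by at most $N$ balls of radius $8\varepsilon r$ centered in $E$. By induction, $E\cap B(x,r_0)$ is covered by at most $N^k$ balls of radius $(8\varepsilon)^kr_0$. Finitely many such sets cover any bounded part of $E$, so
$$\udim E\leq\frac{\log N}{\log(1/(8\varepsilon))}=\alpha+\frac{\log(8^\alpha C)}{\log(1/(8\varepsilon))}.$$
The first assertion follows, as $8\varepsilon\leq\sqrt\varepsilon$. For the second, apply the first to the compact sets $E\cap B(0,t)$ and let $\varepsilon\to0$.
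\end{proof}

\section{Application and a complement}\label{s:app}

\subsection{Asymptotically optimally doubling measures}

Let $n\geq4$. Write $\KP$ for the family of images of $\{x\in\RR^n:x_4^2=x_1^2+x_2^2+x_3^2\}$ under rotations. The \emph{spine} $V_C\in\cG(n,n-4)$ of $C\in\KP$ is the corresponding image of $\{x_1=x_2=x_3=x_4=0\}$.

\begin{theorem}[Badger and Lewis]\label{t:main}
Let $\mu$ be an $(n-1)$-asymptotically optimally doubling measure in $\RR^n$, $n\geq4$, and let $\Sigma=\spt\mu$. Then $\Sigma$ is a disjoint union $G\cup S$ with the following properties.
\begin{enumerate}[(i)]
\item $\PsTan(\Sigma,x)\subseteq\cG(n,n-1)$ for all $x\in G$.
\item $\Tan(\Sigma,x)\subseteq\KP$ for all $x\in S$.
\item $S$ is closed, $S$ is locally unilaterally well approximated by $\cG(n,n-4)$, and $\udim S\leq n-4$.
\end{enumerate}
\end{theorem}

We quote the classification of Kowalski and Preiss \cite{KP}: \emph{the support of an $(n-1)$-uniform measure in $\RR^n$, $n\geq4$, is an affine hyperplane or a translate of a member of $\KP$.} We also need the following fact from \cite{KT} (see also \cite{Lewis}), whose proof we include.

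\begin{lemma}\label{l:uniform}
If $\mu$ is $m$-asymptotically optimally doubling, then every pseudotangent set of $\Sigma=\spt\mu$ is the support of an $m$-uniform measure.
\end{lemma}

\begin{proof}
Let $X=\lim\Sigma_{y_i,r_i}$ with $y_i\to x$ and $r_i\to0$. The measure $\mu_i(E)=\mu(y_i+r_iE)/\mu(B(y_i,r_i))$ has support $\Sigma_{y_i,r_i}$. Take any $z_i\in\Sigma_{y_i,r_i}$ with $|z_i|\leq R$. Finitely many applications of \eqref{e:aod} on $\Sigma\cap B(x,1)$ give
$$\frac{\mu_i(B(z_i,s))}{\mu_i(B(z_i,t))}\to\Bigl(\frac st\Bigr)^m\quad\text{for all }s,t>0.$$
The case $z_i=0$, $t=1$ reads $\mu_i(B(0,s))\to s^m$. In general, $B(0,t-R)\subseteq B(z_i,t)\subseteq B(0,t+R)$ for $t>R$. So all limit points of $\mu_i(B(z_i,s))$ lie between $s^m(1-R/t)^m$ and $s^m(1+R/t)^m$. Letting $t\to\infty$, we get $\mu_i(B(z_i,s))\to s^m$.

Pass to a subsequence along which $\mu_i$ converges weakly to a Radon measure $\nu$. If $z\in X$, choose $z_i\to z$ as above. Comparing $B(z,s)$ with $B(z_i,s\pm\eta)$ and letting $\eta\to0$ yields $\nu(B(z,s))=s^m$. If $z\notin X$, then some open neighborhood of $z$ misses $\spt\mu_i$ for all large $i$, so $z\notin\spt\nu$. Thus $\spt\nu=X$ and $\nu$ is $m$-uniform.
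\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\cT=\cG(n,n-1)$, which is closed in $\CL$, and
$$\cS=\cT\cup\{C-a:C\in\KP,\ a\in C\}.$$
By Lemma \ref{l:uniform} and the classification, all pseudotangent sets of $\Sigma$ lie in $\cS$. By rotation invariance, $f=d(\cdot,\cT)$ takes a single value $2\phi>0$ on $\KP$. Since $(C-a)/t=C-a/t\to C$, we have $f((C-a)/t)\to2\phi$ as $t\to\infty$. Hence \eqref{e:gap} holds.

A cone $C\in\KP$ is a smooth hypersurface away from $V_C$, while $(C-z)/t=C$ for $z\in V_C$ and $t>0$. Therefore $\Sing C=V_C$, $\cS\cap\cTp=\KP$, and $\sing_\cT\cS=\cG(n,n-4)$. As $\Sigma$ is closed, Theorem \ref{t:decomp} gives every assertion except the dimension bound. That bound is Theorem \ref{t:dim} with $\cR=\cG(n,n-4)$ and $\alpha=n-4$.
\end{proof}

\subsection{Bilateral approximation of the singular set}\label{s:extra}

With little extra work, one sees that $S$ has no holes. The recentering argument below is in the spirit of David, De Pauw, and Toro \cite{DDT}.

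\begin{proposition}
In Theorem \ref{t:main}, $S$ is locally well approximated by $\cG(n,n-4)$ in the bilateral sense of \S\ref{s:dict}.
\end{proposition}

\begin{proof}
Keep $f$ and $\phi$ from the last proof, put $F(y,r)=f(\Sigma_{y,r})$, and fix $x\in S$. We claim that there is $M\geq1$ with this property: if $y\in\Sigma$, $|y-x|<1/M$, $r<1/M$, and $F(y,r)\geq\phi$, then $F(y',r/2)\geq\phi$ for some $y'\in\Sigma\cap B(y,Mr)$. Otherwise, a subsequence of counterexamples $\Sigma_{y_M,r_M}$ converges to a member of $\cS\setminus\cT$, say $C-a$. Choose $y_M'\in\Sigma$ with $(y_M'-y_M)/r_M\to-a$. Then $F(y'_M,r_M/2)\to f(C)=2\phi$, a contradiction for large $M$.

Suppose that $F(y,r)\geq\phi$ and $|y-x|+2Mr<1/M$. Iterating the claim gives a convergent sequence $y^k\in\Sigma\cap B(y,2Mr)$ with $F(y^k,2^{-k}r)\geq\phi$. Its limit has a pseudotangent set outside $\cT$, so it lies in $S$. Thus $\dist(y,S)\leq2Mr$.

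Now let $Z=\lim S_{y_i,r_i}$ be a pseudotangent set of $S$ at $x$. By Theorem \ref{t:decomp}(ii), we may assume that $\Sigma_{y_i,r_i}\to C\in\KP$. For $z\in Z$, the set $C-z$ is a blow-up of $\Sigma$ along $S$, so $Z\subseteq V_C$. For $z\in V_C$, choose $w_i\in\Sigma$ with $(w_i-y_i)/r_i\to z$. For each $\varepsilon>0$ we have $\Sigma_{w_i,\varepsilon r_i}\to C$, so $\dist(w_i,S)\leq2M\varepsilon r_i$ for large $i$. Hence $z\in Z$. Thus $Z=V_C$, and Lemma \ref{l:dict}(i) applies.
\end{proof}

\end{document}
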